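\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\title[The norm of the Riesz--Jacobi transform]
{The $L^p$ norm of the Riesz transform\\ for Jacobi expansions of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\J}{\mathcal J}
\newcommand{\Rz}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We determine, up to absolute factors, the $L^p$ norm of the vector Riesz transform for
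Jacobi polynomial expansions, in every dimension and for all type parameters
$\alpha_i,\beta_i>-1$. The norm is comparable to $1/(p-1)$ for $1<p\le 2$ and to
$p+\kappa^{1/p-1/2}$ for $2\le p<\infty$, where $\kappa=\min_i(\alpha_i+\beta_i+2)$.
The proof rests on a dimension-free bound for the mean oscillation of the length of the
transform, and on a representation of the Jacobi heat kernel as a mixture of beta
distributions.
\end{abstract}

\maketitle

\footnotetext{\emph{2020 Mathematics Subject Classification:} primary 42C10; secondary 42B20, 60J60.\\
\emph{Key words and phrases:} Jacobi expansions, Riesz transforms, dimension-free estimates,
bounded mean oscillation, Laguerre expansions.}


\section{Introduction}

This paper is concerned with the size of the Riesz transform
$\Rz=(R_1,\ldots,R_d)$ for $d$-dimensional Jacobi polynomial expansions of type
$(\alpha,\beta)$. The principal result, Theorem \ref{main}, says that for all $d\ge1$ and all
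$\alpha,\beta\in(-1,\infty)^d$
\begin{equation}\label{intro}
\|\Rz\|_{L^p\to L^p(\ell^2)}\simeq
\begin{cases}
(p-1)^{-1}, & 1<p\le 2,\\
p+\kappa^{1/p-1/2}, & 2\le p<\infty,
\end{cases}
\qquad \kappa=\min_{1\le i\le d}(\alpha_i+\beta_i+2).
\end{equation}
Here the ratio of the two sides lies between two positive absolute constants.
Thus dimension-free estimates for the whole vector hold for every admissible type.
For $p>2$, the only obstruction to uniformity in the type is that $\alpha_i$ and $\beta_i$
approach $-1$ simultaneously, and \eqref{intro} gives the exact rate of blow-up.
Applications to conjugate Poisson integrals and to Laguerre expansions of arbitrary type are
given in Corollaries \ref{conj} and \ref{laguerre}.

We work with the scalar function $|\Rz f|$ rather than with the vector $\Rz f$.
Let $S_t$ be the Jacobi--Poisson semigroup. We show that for bounded $f$ the function
$|\Rz(f-S_1f)|$ has bounded mean oscillation with respect to $S_t$, with an absolute
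constant. This accounts for the term $p$ in \eqref{intro}. The remaining part $\Rz S_1$ is
bounded on $L^\infty$ and accounts for the term containing $\kappa$. The required derivative
estimates must be uniform as the parameters tend to $-1$ or to $\infty$. We extract them from
a formula for the heat kernel known in population genetics \cite{EG,GS}.

Conjugacy for orthogonal expansions goes back to Muckenhoupt and Stein \cite{MuS}, and
dimension-free bounds in the Hermite case to Meyer \cite{Me}. The operators considered here
were introduced by Nowak and Sj\"ogren. They proved \cite[Theorem 5.1]{NS} that each single
$R_i$ has an $L^p$ bound depending only on $p$, provided that
$\alpha,\beta\in[-1/2,\infty)^d$; see also \cite{FSS}. Under the same restriction, Wr\'obel
\cite{W2} obtained for the vector $\Rz$ the bound $24(p^*-1)$ on real functions of mean zero,
where $p^*=\max(p,p/(p-1))$. For unrestricted parameters, boundedness in one dimension is
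known; see the last remark in \cite{NS} and, for a closely related operator, \cite{NSS}.
The scheme of \cite{W1} carries one-dimensional bounds over to each single $R_i$ in any
dimension. It does not apply to the vector, and it leaves open how the one-dimensional
constant depends on the parameters.

The threshold $-1/2$ has a geometric meaning. The commutator of the $i$th Jacobi derivative
with its adjoint is multiplication by
\[
\frac{\alpha_i+1/2}{1-x_i}+\frac{\beta_i+1/2}{1+x_i},
\]
and this function plays the role of curvature in Bakry's theory \cite{Ba}. Both \cite{NS}
and \cite{W2} depend on its nonnegativity. If $\min(\alpha_i,\beta_i)<-1/2$, it is not even
bounded below, and the comparison of heat kernels used in \cite{NS} fails
\cite[Remark 3.6]{NS}.

Two recent developments dispense with curvature assumptions. Ouyang, Spector and Stockdale
\cite{OSS} proved a dimension-free weak type $(1,1)$ bound in $\R^d$ by means of an obstacle
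problem, and Chen, Jiang, Li and Li \cite{CJLL} extended it to complete manifolds and to a
class of Dirichlet spaces. The upper bound in \eqref{intro} for $p\le2$ comes from their
method. We include the short argument and claim no novelty for it. For $p>2$, Chen, Duong, Li
and Yan \cite{CDLY} showed that on a complete manifold the heat semigroup inequality
$|\nabla T_tf|^2\le C_0T_t|\nabla f|^2$ implies a bound for the Riesz transform by some
constant $C(p,C_0)$. We use no inequality of that kind. What is new here is the case $p>2$ of
\eqref{intro} when some parameter is below $-1/2$, with the exact order in $p$ and in the
parameters jointly.

Several of our tools have well-known models. The splitting of a Riesz transform into a local
and a global part by means of a semigroup follows \cite{ACDH}. The averages estimated in
$L^\infty$ in Proposition \ref{local} are estimated in $L^{p/2}$ in \cite{CDLY}, on manifolds
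and by a different argument. For BMO spaces defined by Poisson semigroups, and for their
relation to Riesz transforms under nonnegative curvature, see Junge and Mei \cite{JM}.
We pass from BMO to $L^p$ by a good-$\lambda$ inequality \cite{Bu} for martingales of
Gundy--Varopoulos type \cite{GV}.

In Section \ref{sec:prel} we fix the notation and derive some pointwise formulas of Bochner
type. Section \ref{sec:der} provides bounds, uniform in all parameters, for derivatives of the
heat and Poisson semigroups. The oscillation estimate, Theorem \ref{osc}, occupies
Section \ref{sec:osc}. The main theorem and its consequences are proved in
Section \ref{sec:riesz}.


\section{Preliminaries}\label{sec:prel}

We write $X\lesssim Y$ if $X\le CY$ with an \emph{absolute} constant $C$, and $X\simeq Y$ if
$X\lesssim Y\lesssim X$. In particular, the letter $C$ never hides a dependence on $d$,
$\alpha$, $\beta$ or $p$. Functions are real-valued; allowing complex values changes
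operator norms by at most a factor of $2$. For vectors and matrices, $|\cdot|$ is the
Euclidean norm of the array of entries.

Let $\alpha,\beta\in(-1,\infty)^d$ and $Q=[-1,1]^d$. Let $\varrho$ be the probability measure
on $Q$ proportional to $\prod_i(1-x_i)^{\alpha_i}(1+x_i)^{\beta_i}\,dx$. The symbols $L^p$,
$\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $\varrho$. Put
\begin{gather*}
\kappa_i=\alpha_i+\beta_i+2,\qquad q_i=1-x_i^2,\qquad \Phi_i=\sqrt{q_i},\\
\mu_i=\beta_i-\alpha_i-\kappa_ix_i,\qquad
\gamma_i=(\alpha_i+1)(1+x_i)+(\beta_i+1)(1-x_i).
\end{gather*}
Then $\kappa_i>0$, and on $Q$
\begin{equation}\label{gamma}
-x_i\mu_i=\gamma_i-\kappa_iq_i,\qquad \gamma_i\ge\kappa_i(1-|x_i|)\ge\tfrac12\kappa_iq_i .
\end{equation}
The Jacobi operator is $\J=-\Delta$, where
\[
\Delta=\sum_{i=1}^d\big(q_i\partial_i^2+\mu_i\partial_i\big).
\]
The Jacobi polynomials $P_k^{(\alpha,\beta)}$, $k\in\N^d$, form an orthogonal basis of $L^2$
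consisting of eigenfunctions of $\J$, with eigenvalues $\sum_ik_i(k_i+\kappa_i-1)$. This
defines $\J$ as a self-adjoint operator, whose domain contains $C_c^\infty((-1,1)^d)$; see
\cite[Section 2]{NS}. We set
\[
\Lambda=\J^{1/2},\quad T_s=e^{-s\J},\quad S_t=e^{-t\Lambda},\quad
\delta_i=\Phi_i\partial_i,\quad \nabla=(\delta_1,\ldots,\delta_d).
\]
With $\Pi_0f=f-\int f\,d\varrho$, the Riesz transform of a polynomial $f$ is
\[
\Rz f=(R_1f,\ldots,R_df)=\nabla\Lambda^{-1}\Pi_0f=\int_0^\infty\nabla S_tf\,dt .
\]
Since $\J=\sum_i\delta_i^*\delta_i$, polynomials satisfy
\begin{equation}\label{L2}
\|\nabla f\|_2=\|\Lambda f\|_2,\qquad \|\Rz f\|_2=\|\Pi_0f\|_2 ,
\end{equation}
and $\Rz$ extends to $L^2$ by continuity. Functions of $\J$ preserve the finite-dimensional
space of polynomials of degree at most $n$. This justifies all interchanges of
$x$-derivatives with integrals in $s$ or $t$ below.

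For every $x\in Q$, the value $T_sf(x)$ is the integral of $f$ against a probability measure,
which is the product of the corresponding one-dimensional measures. The semigroup $T_s$ is
the transition semigroup of the Jacobi (or Wright--Fisher) diffusion, a Feller process in $Q$
with continuous paths and invariant measure $\varrho$; see \cite[Chapters 8 and 10]{EK}. If
$F$ is smooth in a neighborhood of $Q$, approximation by polynomials in $C^2$ gives
\begin{equation}\label{dynkin}
T_sF=F+\int_0^sT_r\Delta F\,dr .
\end{equation}
The Poisson semigroup is given by subordination,
\[
S_t=\int_0^\infty\eta_t(s)\,T_s\,ds,\qquad
\eta_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)} .
\]
Both semigroups are contractive in every $L^p$.

\begin{lem}\label{poisson}
Let $\tau>0$, and let $F$ be smooth near $Q$. Then
$|S_\tau\Delta F|\le6\tau^{-2}\|F\|_\infty$. If $F\ge0$ on $Q$, then
\[
S_\tau\Delta F\le3\tau^{-2}S_\tau F\qquad\text{and}\qquad
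S_{\tau+t}F\le2S_\tau F,\quad 0\le t\le\tau .
\]
\end{lem}

\begin{proof}
Let $F\ge0$. The last inequality holds because $\eta_t(s)/t$ decreases in $t$. By
\eqref{dynkin} and an integration by parts,
$S_\tau\Delta F=-\int_0^\infty\eta_\tau'(s)T_sF\,ds$, and
\[
-\eta_\tau'(s)=\Big(\frac3{2s}-\frac{\tau^2}{4s^2}\Big)\eta_\tau(s)
\le\frac9{4\tau^2}\,\eta_\tau(s).
\]
This gives the upper bound for $S_\tau\Delta F$. For general $F$, apply it to
$\|F\|_\infty\pm F$.
\end{proof}

The following arrays of derivatives will be used throughout:
\begin{align*}
D^ku&=(\Phi_i^k\partial_i^ku)_i,\quad k=1,2,3, &
Hu&=(\Phi_i\Phi_j\partial_i\partial_ju)_{i,j},\\
Ku&=(\gamma_i^{1/2}\partial_iu)_i, &
Zu&=(Z_iu)_i=(\Phi_i\partial_i^2u)_i .
\end{align*}
Thus $D^1=\nabla$, and $D^2u$ is the diagonal of $Hu$. Part (a) of the next lemma is
Bochner's formula, arranged so that no singular coefficient occurs. The price is the term
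containing $Z$, which will be controlled by means of (b) and (c).

\begin{lem}\label{bochner}
Let $u$ and $v$ be polynomials. The following hold on $Q$.
\begin{itemize}
\item[(a)] We have
\begin{align*}
\Delta(\nabla u\cdot\nabla v)={}&\nabla\Delta u\cdot\nabla v+\nabla u\cdot\nabla\Delta v
+2Hu\cdot Hv+2Ku\cdot Kv\\
&-2\nabla u\cdot\nabla v-2\sum_ix_i\big(Z_iu\,\delta_iv+Z_iv\,\delta_iu\big).
\end{align*}
\item[(b)] $4|Zu|^2\le\Delta|D^2u|^2+2|D^2u|\,|D^2\Delta u|+4|D^2u|^2+4|D^3u|^2$.
\item[(c)] For each $r>0$ there is a function $F$, smooth near $Q$, such that
$0\le F\le2|\nabla u|^2$ and
\[
r^{-2}\sum_i\mathbf 1_{\{\Phi_i\le r\}}(\delta_iu)^2
\le\Delta F+|\nabla u|\big(4|\nabla\Delta u|+12|Zu|+5|\nabla u|\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Fix $i$ and drop this index from $x_i,q_i,\gamma_i,\kappa_i,\partial_i$. Let
$\psi=\partial^ku$, and let $\omega=\omega(q)$, with primes denoting derivatives in $q$.
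Differentiating and using \eqref{gamma}, we get
\begin{align*}
\Delta\psi&=\partial^k\Delta u+2kx\,\partial\psi+k(\kappa+k-1)\psi,\\
\Delta\omega&=4x^2q\omega''+2\big(\gamma-(\kappa+1)q\big)\omega'.
\end{align*}
The product rule $\Delta(FG)=F\Delta G+G\Delta F+2\nabla F\cdot\nabla G$ now gives
\begin{equation}\label{master}
\Delta(\omega\psi^2)=2\omega\psi\,\partial^k\Delta u+2\omega|\nabla\psi|^2
+4(k\omega-2q\omega')\,x\psi\,\partial\psi+\Omega\psi^2,
\end{equation}
where
\[
\Omega=4x^2q\omega''+2\big(\gamma-(\kappa+1)q\big)\omega'+2k(\kappa+k-1)\omega .
\]

For (a), take $k=1$ and $\omega=q$, so that $\Omega=2\gamma-2q$. Then sum over $i$ and
polarize.

For (b), take $k=2$ and $\omega=q^2$, so that $\Omega=8x^2q+4\gamma q\ge8x^2q$. The sum of the
last two terms in \eqref{master} is at least
\[
8x^2q\psi^2-8|x|q^2|\psi\,\partial\psi|\ge4x^2q\psi^2-4q^3(\partial\psi)^2
=4q\psi^2-4q^2\psi^2-4q^3(\partial\psi)^2 .
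\]
Discard $2\omega|\nabla\psi|^2$ and sum over $i$.

For (c), take $k=1$ and $\omega=2q-r^2\log(1+q/r^2)$. Then $1\le\omega'\le2$,
$q\le\omega\le2q$ and $\omega''=r^2/(q+r^2)^2$. By \eqref{gamma},
\[
2(\gamma-\kappa q)\omega'+2\kappa\omega\ge\kappa(2\omega-q\omega')\ge0 .
\]
Since $x^2=1-q$ and $q\omega''\le1/4$, it follows that
\[
\Omega\ge4q\omega''-5q\ge q\big(r^{-2}\mathbf 1_{\{q\le r^2\}}-5\big).
\]
Also $|\omega-2q\omega'|\le3q$. Summing \eqref{master} over $i$, we obtain (c) with
$F=\sum_i\omega(q_i)(\partial_iu)^2$.
\end{proof}


\section{Derivatives of the semigroups}\label{sec:der}

We begin in dimension one. Put $a=\alpha+1$, $b=\beta+1$, $\kappa=a+b$ and
$\lambda_n=n(n+\kappa-1)$. In the variable $y=(1-x)/2\in[0,1]$,
\[
\Delta=y(1-y)\partial_y^2+\big(a(1-y)-by\big)\partial_y,\qquad
\Phi^k\partial_x^k=(-1)^k\big(y(1-y)\big)^{k/2}\partial_y^k,
\]
and $\gamma=2a(1-y)+2by$. For $A,B>0$, let $E_{A,B}\,g$ be the mean of $g$ with respect to the
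beta distribution with density proportional to $z^{A-1}(1-z)^{B-1}$ on $(0,1)$. Define
\[
\pi_ng(y)=\sum_{j=0}^n\ell_{n,j}(y)\,E_{a+j,\,b+n-j}\,g,\qquad
\ell_{n,j}(y)=\binom njy^j(1-y)^{n-j}.
\]
Let $N_s$ be the pure death process on $\N$ that starts from infinity and jumps from $n$ to
$n-1$ at rate $\lambda_n$. Explicitly, if $e_1,e_2,\ldots$ are independent exponential
variables with mean one, then
\[
\{N_s\ge n\}=\{\Sigma_n>s\},\qquad \Sigma_n=\sum_{j\ge n}e_j/\lambda_j,\qquad n\ge1 .
\]
We shall use the following formula of Ethier and Griffiths \cite{EG}, valid for all $a,b>0$
and $s>0$:
\begin{equation}\label{mixture}
T_sg=\sum_{n=0}^\infty w_n(s)\,\pi_ng,\qquad w_n(s)=\Prob(N_s=n).
\end{equation}
It is stated in this form in \cite[(2.1)]{GS}, where the generator and the death rates both
carry an extra factor $1/2$.

\begin{lem}\label{death}
The function $s\mapsto e^{\kappa s}\,\E N_s$ is nonincreasing on $(0,\infty)$. For $0<s\le1$,
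\begin{equation}\label{moments}
\E N_s^k\lesssim s^{-k}\quad(k=1,2,3),\qquad \kappa\,\E N_s\lesssim s^{-2},
\end{equation}
and, with $\theta_n=(n+\kappa-1)/(n+\kappa)$,
\begin{equation}\label{turan}
\theta_n\,w_n(s)^2\lesssim w_{n-1}(s)\,w_{n+1}(s),\qquad n\ge1 .
\end{equation}
\end{lem}

\begin{proof}
Since $\lambda_j\ge j(j-1)$, Minkowski's inequality gives $\E\Sigma_n^4\le24(n-1)^{-4}$ for
$n\ge2$. Hence $\Prob(N_s\ge n)\le\min\{1,24(s(n-1))^{-4}\}$, and summation against
$kn^{k-1}$ proves the first part of \eqref{moments}. The density of $\Sigma_n$ is
$\lambda_nw_n$, and $\lambda_n\ge\kappa n$. Therefore $\E N_s=\sum_{n\ge1}\Prob(\Sigma_n>s)$
is locally absolutely continuous, with derivative $-\sum_n\lambda_nw_n(s)\le-\kappa\,\E N_s$.
This proves the monotonicity. In particular,
$\kappa\,\E N_s\le\kappa e^{-\kappa s/2}\,\E N_{s/2}\lesssim s^{-2}$.

To prove \eqref{turan}, condition on $r=s-\Sigma_{n+2}$, the time elapsed since the process
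entered the state $n+1$. Only $0\le r\le1$ contributes. Put $\sigma=\lambda_{n+1}-\lambda_n$,
so that $\lambda_n-\lambda_{n-1}=\sigma-2$. The conditional probabilities of $N_s=n+1$,
$N_s=n$ and $N_s=n-1$ equal $e^{-\lambda_{n+1}r}$ multiplied by $1$, $\lambda_{n+1}I_1$ and
$\lambda_{n+1}\lambda_nI_2$, respectively, where
\[
I_1=\int_0^re^{\sigma u}\,du,\qquad
I_2=\int_0^r\!\!\int_0^ue^{\sigma u+(\sigma-2)v}\,dv\,du\ge\frac{I_1^2}{2e^2}.
\]
Averaging in $r$ with the Cauchy--Schwarz inequality, we get
$w_n^2\le2e^2(\lambda_{n+1}/\lambda_n)\,w_{n-1}w_{n+1}$. Finally,
$\lambda_{n+1}/\lambda_n\le2/\theta_n$.
\end{proof}

\begin{lem}\label{onedim}
Let $d=1$. For every polynomial $g$ and all $s>0$,
\begin{align}
|\Phi^k\partial_x^kT_sg|^2&\le k!\,\E N_s^k\;T_s(g^2),\qquad k=1,2,3,\label{od1}\\
|\partial_xT_sg|&\le\E N_s\,\|g\|_\infty,\label{od2}\\
\gamma\,|\partial_xT_sg|^2&\lesssim(1+1/s)^2\,T_s(g^2).\label{od3}
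\end{align}
\end{lem}

\begin{proof}
By continuity we may assume $0<y<1$. Since $|\partial_y^k\pi_ng|\le(2n)^k\|g\|_\infty$, the
series \eqref{mixture} may be differentiated termwise three times. The binomial theorem gives
\[
\sum_j\frac{\ell_{n,j}(y+u)\,\ell_{n,j}(y+v)}{\ell_{n,j}(y)}=\Big(1+\frac{uv}{y(1-y)}\Big)^n .
\]
Applying $\partial_u^k\partial_v^k$ at $u=v=0$, we find that
\[
\big(y(1-y)\big)^k\sum_j\frac{\ell_{n,j}^{(k)}(y)^2}{\ell_{n,j}(y)}=(k!)^2\binom nk\le k!\,n^k .
\]
Now \eqref{od1} follows from \eqref{mixture} by the Cauchy--Schwarz inequality in $(n,j)$.

Next, with $A=a+j$ and $B=b+n-1-j$,
\begin{equation}\label{diffpi}
\partial_y\pi_ng=n\sum_{j=0}^{n-1}\ell_{n-1,j}(y)\,\big(E_{A+1,B}-E_{A,B+1}\big)g ,
\end{equation}
which implies \eqref{od2}.

It suffices to prove \eqref{od3} for $s\le1$, because for $s>1$ we have $T_s=T_1T_{s-1}$ and
$(T_{s-1}g)^2\le T_{s-1}(g^2)$. By symmetry we may assume $y\le1/2$. Then
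$\gamma\le2a+4\kappa y(1-y)$, and the second term is covered by \eqref{od1} and
\eqref{moments}. It remains to estimate $a|\partial_yT_sg|^2$.

The distributions defining $E_{A+1,B}$ and $E_{A,B+1}$ have densities $(A+B)z/A$ and
$(A+B)(1-z)/B$ with respect to that defining $E_{A,B}$. Since $A+B=n+\kappa-1$, the variances
of these densities are
\[
\frac{B}{A(A+B+1)}\le\frac{\theta_n}A\qquad\text{and}\qquad
\frac{A}{B(A+B+1)}\le\frac{\theta_n}B .
\]
Hence $a|(E_{A+1,B}-E_{A,B})g|^2\le\theta_nE_{A,B}(g^2)$. If $j\le n-2$, then $B\ge(n-j)/2$,
and so
\[
a|(E_{A,B+1}-E_{A,B})g|^2\le\frac{2\kappa}{n-j}\,\theta_nE_{A,B}(g^2).
\]
If $j=n-1$, we bound the same quantity by $2\kappa\big(E_{A,B+1}(g^2)+E_{A,B}(g^2)\big)$ and
note that $\kappa\le(1+\kappa)\theta_n$. In all cases,
\[
a\big|(E_{A+1,B}-E_{A,B+1})g\big|^2\lesssim
\Big(1+\frac\kappa{n-j}\Big)\big(\theta_nE_{A,B}(g^2)+E_{A,B+1}(g^2)\big).
\]
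Because $y\le1/2$,
\[
\ell_{n-1,j}=\frac{n-j}{n(1-y)}\,\ell_{n,j}\le2\ell_{n,j},\qquad
\sum_{j=0}^{n-1}\frac{\ell_{n-1,j}}{n-j}\le\frac2n .
\]
Thus the Cauchy--Schwarz inequality in \eqref{diffpi} yields
\[
a|\partial_y\pi_ng|^2\lesssim(n^2+\kappa n)\big(\theta_n\pi_{n-1}(g^2)+\pi_n(g^2)\big).
\]
Take square roots, multiply by $w_n$ and use
$\sqrt{\theta_n}\,w_n\lesssim\sqrt{w_{n-1}w_{n+1}}$. Summing over $n$ with the
Cauchy--Schwarz inequality, we arrive at
\[
a|\partial_yT_sg|^2\lesssim T_s(g^2)\sum_{n\ge1}(w_{n+1}+w_n)(n^2+\kappa n)
\le2\,T_s(g^2)\,\E\big(N_s^2+\kappa N_s\big).
\]
By \eqref{moments}, this is the required bound.
\end{proof}

We return to arbitrary $d$. For a nonempty set $I\subset\{1,\ldots,d\}$, write
\[
\nabla_I=(\delta_i)_{i\in I},\qquad \Rz_I=(R_i)_{i\in I},\qquad \kappa_I=\min_{i\in I}\kappa_i .
\]
The preceding estimates pass to products without loss. The mechanism is the one behind the
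additivity of Fisher information.

\begin{prop}\label{heat}
For every polynomial $f$ and all $s>0$, we have on $Q$
\begin{align*}
|D^kT_sf|^2&\lesssim(1+1/s)^k\,T_s(f^2),\qquad k=1,2,3,\\
|HT_sf|^2+|KT_sf|^2&\lesssim(1+1/s)^2\,T_s(f^2),\\
\max_i|\partial_iT_sf|&\lesssim(1+1/s)\|f\|_\infty .
\end{align*}
If $s\ge1$, then also $|\nabla_IT_sf|^2\lesssim e^{-\kappa_I(s-1)}\,T_s(f^2)$.
\end{prop}

\begin{proof}
Fix $s$ and $x$, and write $T_sf(x)=\int f\,d\nu$ with $\nu=\nu_1\otimes\cdots\otimes\nu_d$.
Fix $k$. By \eqref{od1}, the one-dimensional functional
$g\mapsto\Phi_i^k\partial_i^kT_sg(x_i)$ is represented by some $\sigma_i\in L^2(\nu_i)$ of
squared norm at most $k!\,\E N_s^k$, where $N_s$ is the death process with parameter
$\kappa_i$. The functional annihilates constants, so $\int\sigma_i\,d\nu_i=0$. For products of
polynomials in one variable, and hence for all polynomials,
\[
\Phi_i^k\partial_i^kT_sf(x)=\int f(z)\sigma_i(z_i)\,d\nu(z).
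\]
The functions $\sigma_i(z_i)$ are orthogonal in $L^2(\nu)$. By Bessel's inequality,
\[
\sum_{i\in I}|\Phi_i^k\partial_i^kT_sf(x)|^2
\le\max_{i\in I}\|\sigma_i\|_{L^2(\nu_i)}^2\;T_s(f^2)(x).
\]
Since $N_s$ is nonincreasing in $s$, Lemma \ref{death} gives the first and the last
assertions. The bound for $K$ follows in the same way from \eqref{od3}. With the $\sigma_i$
corresponding to $k=1$, the off-diagonal entries of $HT_sf(x)$ are
$\int f(z)\sigma_i(z_i)\sigma_j(z_j)\,d\nu(z)$. The products $\sigma_i(z_i)\sigma_j(z_j)$,
$i<j$, are again orthogonal, and this gives the bound for $H$. The bound for $\partial_iT_sf$
follows from \eqref{od2}, since the semigroups in the other variables are contractive in
$L^\infty$.
\end{proof}

\begin{cor}\label{poisder}
Let $f$ be a polynomial, $0<t\le1$ and $m\in\{0,\ldots,4\}$. With the convention $D^0u=u$,
\begin{align*}
|D^k\Lambda^mS_tf|&\lesssim t^{-k-m}\big(S_{t/2}(f^2)\big)^{1/2},\qquad k=0,1,2,3,\\
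|H\Lambda^mS_tf|+|K\Lambda^mS_tf|&\lesssim t^{-2-m}\big(S_{t/2}(f^2)\big)^{1/2},\\
\max_i|\partial_iS_tf|&\lesssim t^{-2}\|f\|_\infty .
\end{align*}
Moreover,
\begin{equation}\label{far}
\|\Rz_IS_1f\|_\infty\lesssim\big(1+\kappa_I^{-1/2}\big)\|f\|_\infty .
\end{equation}
\end{cor}

\begin{proof}
We have $\Lambda^mS_tf=\int_0^\infty(-\partial_t)^m\eta_t(s)\,T_sf\,ds$, and
$t^m\partial_t^m\eta_t(s)/\eta_t(s)$ is a polynomial in $t^2/s$. Therefore
\[
|\partial_t^m\eta_t(s)|\,(1+1/s)^{k/2}\lesssim t^{-k-m}\eta_{t/2}(s),\qquad 0<t\le1 .
\]
The first three estimates follow from Proposition \ref{heat} by the inequalities of Minkowski
and Jensen. Since $\int_1^\infty\eta_t(s)\,dt=(\pi s)^{-1/2}e^{-1/(4s)}$, the same proposition
gives
\begin{align*}
|\Rz_IS_1f|&\le\int_0^\infty|\nabla_IT_sf|\,\frac{e^{-1/(4s)}}{\sqrt{\pi s}}\,ds\\
&\lesssim\|f\|_\infty\bigg(\int_0^1\frac{e^{-1/(4s)}}s\,ds
+\int_1^\infty\frac{e^{-\kappa_I(s-1)/2}}{\sqrt s}\,ds\bigg),
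\end{align*}
and \eqref{far} follows.
\end{proof}


\section{Mean oscillation}\label{sec:osc}

For a polynomial $f$, consider the continuous function
\[
\A f=|\Rz(f-S_1f)|=\bigg|\int_0^1\nabla S_tf\,dt\bigg| .
\]
The following theorem is the core of the paper. It holds for all
$\alpha,\beta\in(-1,\infty)^d$.

\begin{thm}\label{osc}
There is an absolute constant $C_0$ such that, for every polynomial $f$,
\begin{itemize}
\item[(a)] $\|S_1\A f\|_\infty\le C_0\|f\|_\infty$, and for all $\tau>0$ and $x\in Q$
\[
S_\tau\big(|\A f-S_\tau\A f(x)|\big)(x)\le C_0\|f\|_\infty ;
\]
\item[(b)] $\|\A f\|_p\lesssim p\,\|f\|_p$ for $2\le p<\infty$.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{osc} (b), assuming (a)]
By \eqref{L2}, $\|\A f\|_2\le\|f\|_2$. In view of the Riesz--Thorin theorem for the linear map
$f\mapsto\Rz(f-S_1f)$, we may assume $p\ge3$.

Let $X_s$ be the Jacobi diffusion with initial law $\varrho$. Let $Y_s$ be an independent
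Brownian motion on $\R$ with generator $d^2/dt^2$, started at $1$, and let $\zeta$ be the time
when it first hits $0$. The hitting time of $0$ from a point $t>0$ has density $\eta_t$. Hence,
for $G\in C(Q)$,
\[
M^G_s=S_{Y_{s\wedge\zeta}}G(X_{s\wedge\zeta})
\]
is a bounded martingale with initial value $S_1G(X_0)$ and terminal value $G(X_\zeta)$. Its
paths are continuous, because $S_tG(x)$ is continuous on $[0,\infty)\times Q$. Note that
$X_\zeta$ has law $\varrho$.

Let $M=M^{\A f}$ and $M^*=\sup_sM_s$. Given $\lambda,\eps>0$, put $c=\lambda/(12C_0p)$.
Truncating $f$ at the levels $\pm c$ and applying Weierstrass' theorem, we find a polynomial
$g$ with
\[
\|g\|_\infty\le c,\qquad \|f-g\|_2^2\le\int_{\{|f|>c\}}f^2\,d\varrho+\eps .
\]
Write $M=M'+M''$ with $M'=M^{\A g}$. Since $|\A f-\A g|\le\A(f-g)$, Doob's inequality gives
\[
\Prob\Big(\sup_s|M''_s|>\frac\lambda{3p}\Big)\le\frac{9p^2}{\lambda^2}\|f-g\|_2^2 .
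\]
Let $\sigma=\inf\{s:M_s>\lambda\}$. Suppose that $\sup_s|M_s''|\le\lambda/(3p)$ and
$M^*>(1+1/p)\lambda$. By (a), $M_0\le C_0c+\lambda/(3p)<\lambda$. Thus $\sigma<\infty$ and
$M_\sigma=\lambda$, and consequently $\sup_{s\ge\sigma}|M'_s-M'_\sigma|>\lambda/(3p)$.

On the other hand, by the strong Markov property and (a), the conditional expectation of
$|M'_\infty-M'_\sigma|$ given the past up to time $\sigma$ is at most $C_0c$ on
$\{\sigma<\infty\}$. By Doob's weak type inequality, the conditional probability that
$\sup_{s\ge\sigma}|M'_s-M'_\sigma|>\lambda/(3p)$ is at most $3pC_0c/\lambda=1/4$. Letting
$\eps\to0$, we conclude that
\[
\Prob\big(M^*>(1+1/p)\lambda\big)\le\frac14\,\Prob(M^*>\lambda)
+\frac{9p^2}{\lambda^2}\int_{\{12C_0p|f|>\lambda\}}f^2\,d\varrho .
\]
We integrate this against $p\lambda^{p-1}d\lambda$. Since $(1+1/p)^{-p}\ge1/e$ and $M^*$ is
bounded,
\[
\Big(\frac1e-\frac14\Big)\,\E(M^*)^p\le\frac{9p^3}{p-2}\,(12C_0p)^{p-2}\,\|f\|_p^p .
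\]
As $\|\A f\|_p^p\le\E(M^*)^p$, this proves (b).
\end{proof}

We turn to (a). Until the end of the section, $f$ is a polynomial with $\|f\|_\infty\le1$.
For $0<\tau\le1$ set
\[
V_\tau=\int_0^\tau S_tf\,dt,\qquad W_\tau=\int_\tau^1S_tf\,dt,
\]
so that $\A f=|\nabla V_\tau+\nabla W_\tau|$. We shall see that, on the scale $\tau$, the first
gradient is bounded in the mean, while the length of the second is nearly constant.

\begin{prop}\label{local}
For $0<\tau\le1$ and $x\in Q$, we have $S_\tau(|\nabla V_\tau|^2)(x)\lesssim1$.
\end{prop}

\begin{proof}
Let $\nu$ be the probability measure defined by $\int F\,d\nu=S_\tau F(x)$, and let
$\|\cdot\|_\nu$ be the norm in $L^2(\nu)$. The proof is an almost orthogonality argument in
this space.

\emph{Step 1: a square function.} Put $\eps(t)=\|t\Lambda S_{t/2}f\|_\nu$. We claim that
\begin{equation}\label{square}
\int_0^\tau\eps(t)^2\,\frac{dt}t\lesssim1 .
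\end{equation}
Let $\phi(t)=\|S_tf\|_\nu^2\le1$. From
$(\partial_t^2+\Delta)(S_tf)^2=2(\Lambda S_tf)^2+2|\nabla S_tf|^2$ and Lemma \ref{poisson},
we get $2\|\Lambda S_tf\|_\nu^2\le\phi''(t)+3\tau^{-2}$. Therefore
\[
2\int_0^\tau t\|\Lambda S_tf\|_\nu^2\,dt\le\tau\phi'(\tau)-\phi(\tau)+\phi(0)+\tfrac32 .
\]
By Corollary \ref{poisder}, $|\phi'(\tau)|\le2\|\Lambda S_\tau f\|_\infty\lesssim1/\tau$, and
\eqref{square} follows.

\emph{Step 2: estimates on a single scale.} For $0<t\le\tau$, let
\[
u_t=t\Lambda S_tf,\qquad v_t=t^3\Lambda^3S_tf=-t^2\Delta u_t ,
\]
and let $u$ denote either of these polynomials. Corollary \ref{poisder} shows that
\begin{equation}\label{s0}
\|\nabla u\|_\infty\lesssim t^{-1}.
\end{equation}
Further, $u=(t\Lambda)^mS_{t/2}g$ with $m\in\{0,2\}$ and $g=t\Lambda S_{t/2}f$. By Lemma
\ref{poisson},
\[
\int S_{t/4}(g^2)\,d\nu=S_{\tau+t/4}(g^2)(x)\le2\eps(t)^2 .
\]
So Corollary \ref{poisder}, applied to $g$, gives
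\begin{equation}\label{s1}
\begin{split}
\|D^ku\|_\nu+t^2\|D^k\Delta u\|_\nu&\lesssim t^{-k}\eps(t),\qquad k=1,2,3,\\
\|Hu\|_\nu+\|Ku\|_\nu&\lesssim t^{-2}\eps(t).
\end{split}
\end{equation}
By Lemma \ref{poisson}, $\int\Delta F\,d\nu\le3t^{-2}\int F\,d\nu$ for smooth $F\ge0$.
Integrating first (b) and then (c) of Lemma \ref{bochner} against $\nu$, and recalling that
$t\le1$, we obtain
\begin{equation}\label{s2}
\|Zu\|_\nu\lesssim t^{-3}\eps(t),\qquad
\big\|\big(\mathbf 1_{\{\Phi_i\le r\}}\delta_iu\big)_i\big\|_\nu\lesssim r\,t^{-2}\eps(t),
\quad r>0 .
\end{equation}

\emph{Step 3: interaction of two scales.} Let $0<s\le t\le\tau$. We claim that
\begin{equation}\label{ao}
\bigg|\int\nabla v_s\cdot\nabla v_t\,d\nu\bigg|
\lesssim\frac1{\tau^2}+\Big(\frac st\Big)^{1/2}\,\frac{\eps(s)\eps(t)}{st}.
\end{equation}
The integral equals $-s^2\int\nabla\Delta u_s\cdot\nabla v_t\,d\nu$. We express
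$\nabla\Delta u_s\cdot\nabla v_t$ through the other terms of Lemma \ref{bochner} (a), with
$u=u_s$ and $v=v_t$. By Lemma \ref{poisson} and \eqref{s0},
\[
\bigg|\int\Delta(\nabla u_s\cdot\nabla v_t)\,d\nu\bigg|\lesssim\frac1{\tau^2st}.
\]
By \eqref{s1} and \eqref{s2},
\begin{multline*}
\int\Big(|\nabla u_s|\big(|\nabla\Delta v_t|+|\nabla v_t|+|Zv_t|\big)
+|Hu_s||Hv_t|+|Ku_s||Kv_t|\Big)\,d\nu\\
\lesssim\big(s^{-1}t^{-3}+s^{-2}t^{-2}\big)\eps(s)\eps(t)
\lesssim s^{-5/2}t^{-3/2}\eps(s)\eps(t).
\end{multline*}
In the one remaining term, we split the $i$th summand according to whether $\Phi_i>r$ or
$\Phi_i\le r$. In the first case $|Z_iu_s|\le r^{-1}|\Phi_i^2\partial_i^2u_s|$. Hence
\begin{align*}
\int\sum_i|Z_iu_s\,\delta_iv_t|\,d\nu
&\le r^{-1}\|D^2u_s\|_\nu\|\nabla v_t\|_\nu
+\|Zu_s\|_\nu\big\|\big(\mathbf 1_{\{\Phi_i\le r\}}\delta_iv_t\big)_i\big\|_\nu\\
&\lesssim\big(r^{-1}s^{-2}t^{-1}+r\,s^{-3}t^{-2}\big)\eps(s)\eps(t).
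\end{align*}
For $r=\sqrt{st}$, the last expression is $2s^{-5/2}t^{-3/2}\eps(s)\eps(t)$. Adding the three
estimates and multiplying by $s^2$, we get \eqref{ao}.

\emph{Step 4: summation.} Three integrations by parts give
\[
V_\tau=\Big(\tau+\frac{\tau^2}2\Lambda+\frac{\tau^3}6\Lambda^2\Big)S_\tau f
+\frac16\int_0^\tau v_t\,dt .
\]
By Corollary \ref{poisder}, the gradient of the first term is bounded by an absolute constant.
For the second term we use \eqref{ao}, the inequality
$2\eps(s)\eps(t)\le\eps(s)^2+\eps(t)^2$ and \eqref{square}:
\[
\bigg\|\int_0^\tau\nabla v_t\,dt\bigg\|_\nu^2
\lesssim1+\int_0^\tau\!\!\int_0^t\Big(\frac st\Big)^{1/2}\eps(s)\eps(t)\,\frac{ds}s\,\frac{dt}t
\lesssim1+\int_0^\tau\eps(t)^2\,\frac{dt}t\lesssim1 .\qedhere
\]
\end{proof}

Define $h_\tau=(1+|\nabla W_\tau|^2)^{1/2}$ for $0<\tau\le1$, and $h_\tau=1$ for $\tau>1$.
Since $|\nabla W_\tau|^2$ is a polynomial, $h_\tau$ is smooth near $Q$.

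\begin{prop}\label{global}
For $0<\tau\le1$ and $x\in Q$, we have $S_\tau\big(|h_\tau-h_\tau(x)|\big)(x)\lesssim1$.
\end{prop}

\begin{proof}
Write $W=W_\tau$ and $h=h_\tau$. Integrating the bounds of Corollary \ref{poisder} over
$\tau<t<1$, we get, everywhere on $Q$,
\begin{gather*}
|\nabla W|+|D^2W|+|HW|+|KW|+\max_i|\partial_iW|\lesssim\tau^{-1},\\
|\nabla\Delta W|+|D^3W|\lesssim\tau^{-2},\qquad |D^2\Delta W|\lesssim\tau^{-3}.
\end{gather*}
Differentiation of $h^2=1+|\nabla W|^2$ gives
\[
h\,\delta_jh=\sum_i(HW)_{ij}\,\delta_iW-x_j\,\partial_jW\,\delta_jW .
\]
Since $|\nabla W|\le h$, it follows that
$|\nabla h|\le|HW|+\max_j|\partial_jW|\lesssim\tau^{-1}$. Next,
$h\Delta h=\frac12\Delta|\nabla W|^2-|\nabla h|^2$. Using Lemma \ref{bochner} (a) and
$h\ge\max(1,|\nabla W|)$, we obtain
\[
|\Delta h|\le|\nabla\Delta W|+|HW|^2+|KW|^2+|\nabla W|+2|ZW|+|\nabla h|^2
\lesssim\tau^{-2}+\tau^2|ZW|^2 .
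\]
Finally, Lemma \ref{bochner} (b) shows that $4|ZW|^2\le\Delta|D^2W|^2+C\tau^{-4}$.

Now fix the point $x$ and let $\Psi=\big(1+(h-h(x))^2\big)^{1/2}$. By the chain rule and the
above estimates,
\[
\Delta\Psi\le|\Delta h|+|\nabla h|^2\le C_1\tau^{-2}+C_2\tau^2\Delta|D^2W|^2
\]
with positive absolute constants $C_1$ and $C_2$. Apply \eqref{dynkin} to
$\Psi-C_2\tau^2|D^2W|^2$. Since $\Psi(x)=1$ and $\tau^2|D^2W|^2\lesssim1$, we get
$T_s\Psi(x)\lesssim1+s/\tau^2$. Thus
\begin{equation}\label{short}
T_s\big(|h_\tau-h_\tau(x)|\big)(x)\lesssim1,\qquad 0<s\le\tau^2 .
\end{equation}
This is trivially true also when $\tau>1$.

If $s>\tau^2$, then the bound $|\nabla S_tf|\lesssim1/t$, $t\le1$, implies
$\|h_\tau-h_{\sqrt s}\|_\infty\lesssim\log(s/\tau^2)$. Using \eqref{short} with $\sqrt s$ in
place of $\tau$, we conclude that for all $s>0$
\[
T_s\big(|h_\tau-h_\tau(x)|\big)(x)\lesssim1+\log^+(s/\tau^2).
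\]
The integral of the right-hand side against $\eta_\tau(s)\,ds$ is finite and independent of
$\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc} (a)]
Proposition \ref{local} with $\tau=1$ gives $S_1\A f\lesssim1$. Hence also
$S_\tau\A f\lesssim1$ for $\tau\ge1$, which settles these values of $\tau$. If $\tau<1$, then
$|\A f-h_\tau|\le1+|\nabla V_\tau|$. Propositions \ref{local} and \ref{global} therefore imply
\[
S_\tau\big(|\A f-h_\tau(x)|\big)(x)\lesssim1 .
\]
Replacing the constant $h_\tau(x)$ by the mean $S_\tau\A f(x)$ at most doubles the left-hand
side.
\end{proof}


\section{Norms of Riesz transforms and conjugate Poisson integrals}\label{sec:riesz}

Denote by $\|\Rz_I\|_{p\to p}$ the supremum of $\|\Rz_If\|_p/\|f\|_p$ over all nonzero
polynomials $f$. Taking $I=\{1,\ldots,d\}$ in the following theorem gives \eqref{intro},
while $I=\{i\}$ gives the norm of a single transform.

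\begin{thm}\label{main}
Let $d\ge1$ and $\alpha,\beta\in(-1,\infty)^d$. Let $I$ be a nonempty subset of
$\{1,\ldots,d\}$, and $\kappa_I=\min_{i\in I}(\alpha_i+\beta_i+2)$. Then $\Rz_I$ extends to a
bounded operator from $L^p$ to $L^p(\ell^2)$ for every $1<p<\infty$, and
\[
\|\Rz_I\|_{p\to p}\simeq
\begin{cases}
(p-1)^{-1}, & 1<p\le2,\\
p+\kappa_I^{1/p-1/2}, & 2\le p<\infty,
\end{cases}
\]
with absolute implicit constants.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}; the upper bound for $p\ge2$]
We have $|\Rz_If|\le\A f+|\Rz_IS_1f|$, and the first term is covered by Theorem \ref{osc} (b).
The operator $\Rz_IS_1$ is a contraction in $L^2$. Every $f\in L^\infty$ is an $L^2$ limit of
polynomials bounded by $\|f\|_\infty$ on $Q$, so \eqref{far} holds on all of $L^\infty$. By
the Riesz--Thorin theorem,
\[
\|\Rz_IS_1f\|_p\lesssim\big(1+\kappa_I^{-1/2}\big)^{1-2/p}\|f\|_p
\le\big(1+\kappa_I^{1/p-1/2}\big)\|f\|_p .\qedhere
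\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}; the upper bound for $p\le2$]
We follow the obstacle method of \cite{OSS,CJLL}; the $L^1$ estimate in it is of the kind
proved by Brezis and Strauss \cite{BS}. It is enough to show that
\begin{equation}\label{weak}
\varrho\big(|\Rz f|>\lambda\big)\le2\|f\|_1/\lambda,\qquad f\in L^2,\quad\lambda>0 .
\end{equation}
Indeed, \eqref{weak}, \eqref{L2} and the Marcinkiewicz theorem give the bound $C/(p-1)$ for
$p\le3/2$, and the Riesz--Thorin theorem then covers $3/2<p\le2$.

The first identity in \eqref{L2} extends by density to $\Dom\Lambda$. It shows that each
$u\in\Dom\Lambda$ belongs to $W^{1,2}_{\mathrm{loc}}((-1,1)^d)$. In particular, $\nabla u=0$
almost everywhere on $\{u=0\}$.

Let $\eps>0$ and $L=\Lambda+\eps$. Choose $g$ minimizing the continuous convex functional
$\langle L^{-1}(f-g),f-g\rangle$ over the weakly compact convex set
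$\{g\in L^2:|g|\le\lambda\}$. Put $u=L^{-1}(f-g)\in\Dom\Lambda$. Minimality gives
$\langle u,g'-g\rangle\le0$ whenever $|g'|\le\lambda$, and so $g=\lambda\sgn u$ almost
everywhere on $\{u\ne0\}$. Thus $u\sgn g=|u|$. Since $S_t$ is contractive in $L^1$,
\[
\langle Lu,\sgn g\rangle=\lim_{t\to0^+}t^{-1}\big\langle u-e^{-\eps t}S_tu,\sgn g\big\rangle\ge0 .
\]
Hence $\|g\|_1=\langle f-Lu,\sgn g\rangle\le\|f\|_1$. Now
$\nabla L^{-1}f=\nabla u+\nabla L^{-1}g$ and $\|\nabla L^{-1}g\|_2\le\|g\|_2$, so that
\[
\varrho\big(|\nabla L^{-1}f|>\lambda\big)\le\varrho(u\ne0)+\frac{\|g\|_2^2}{\lambda^2}
\le\frac{2\|g\|_1}\lambda\le\frac{2\|f\|_1}\lambda .
\]
As $\eps\to0$, we have $\nabla L^{-1}f\to\Rz f$ in $L^2$, and \eqref{weak} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}; the lower bounds]
Choose $i\in I$ with $\kappa_i=\kappa_I$ and consider functions of $x_i$ only. This reduces
matters to $d=1$. Write $\mathcal N=\|\Rz\|_{p\to p}$. It suffices to prove that
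\begin{equation}\label{low1}
\mathcal N\ge\tfrac13\,\kappa^{1/p-1/2}\qquad\text{if }p\ge2\text{ and }\kappa\le1,
\end{equation}
and that in all cases
\begin{equation}\label{low2}
\mathcal N\ge\cot\frac\pi{2p^*}\ge\frac{p^*}2 .
\end{equation}

For \eqref{low1} we use the notation of Section \ref{sec:der}. The function $f=y-a/\kappa$
satisfies $\J f=\kappa f$, $|f|\le1$ and $|\nabla f|^2=y(1-y)$. By \eqref{L2},
$\int y(1-y)\,d\varrho=\kappa\|f\|_2^2\ge\kappa\|f\|_p^p$. Therefore
\[
\|\Rz f\|_p^p=\kappa^{-p/2}\int\big(y(1-y)\big)^{p/2}\,d\varrho
\ge\kappa^{1-p/2}\,\|f\|_p^p\;E_{a+1,b+1}\Big(\big(y(1-y)\big)^{p/2-1}\Big).
\]
Since $a+b\le1$, the density defining $E_{a+1,b+1}$ is at least $1/4$ on $[1/4,3/4]$. The last
factor is thus at least $\frac18(3/16)^{p/2-1}\ge3^{-p}$, which proves \eqref{low1}.

For \eqref{low2} we magnify a neighborhood of the origin. Let $r=p/(p-1)$. If $f$ is a
polynomial and $g\in C_c^\infty((-1,1))$, then
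$\langle\Rz f,\nabla g\rangle=\langle f,\Lambda g\rangle$. Hence
\begin{equation}\label{reverse}
\|\Lambda g\|_r\le\mathcal N\,\|\nabla g\|_r .
\end{equation}
In the variable $\theta=\arcsin x$ we have $\nabla=\partial_\theta$,
$d\varrho=m(\theta)^2d\theta$ and $\J g=-m^{-2}(m^2g')'$, where $m$ is smooth and positive on
$(-\pi/2,\pi/2)$. The map $\Theta_\eps g(\xi)=\eps^{1/2}m(\eps\xi)g(\eps\xi)$ is an isometry of
$L^2(\varrho)$ onto the subspace of $L^2(\R)$ of functions supported in
$|\xi|\le\pi/(2\eps)$. Let $L_\eps$ be $\eps^2\Theta_\eps\J\Theta_\eps^{-1}$ on this subspace
and $0$ on its orthogonal complement. For $\varphi\in C_c^\infty(\R)$ and small $\eps$,
\[
L_\eps\varphi(\xi)=-\varphi''(\xi)+\eps^2\,\frac{m''(\eps\xi)}{m(\eps\xi)}\,\varphi(\xi),
\]
which tends to $-\varphi''$ in $L^2(\R)$ as $\eps\to0$. Since $C_c^\infty(\R)$ is a core for
$-d^2/d\xi^2$, the $L_\eps$ converge to this operator in the strong resolvent sense. It
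follows that
\[
L_\eps^{1/2}\varphi=L_\eps^{1/2}(1+L_\eps)^{-1}(\varphi+L_\eps\varphi)
\longrightarrow(-d^2/d\xi^2)^{1/2}\varphi=\mathcal H\varphi'
\]
in $L^2(\R)$, where $\mathcal H$ is the Hilbert transform. For $g=\Theta_\eps^{-1}\varphi$,
inequality \eqref{reverse} reads
\[
\int|L_\eps^{1/2}\varphi|^r\,m(\eps\xi)^{2-r}\,d\xi
\le\mathcal N^r\int\Big|\varphi'-\eps\,\frac{m'(\eps\xi)}{m(\eps\xi)}\,\varphi\Big|^r
m(\eps\xi)^{2-r}\,d\xi ,
\]
both integrals being over $|\xi|<\pi/(2\eps)$. Fatou's lemma, applied along an almost
everywhere convergent subsequence, yields
$\|\mathcal H\varphi'\|_{L^r(\R)}\le\mathcal N\|\varphi'\|_{L^r(\R)}$. The derivatives
$\varphi'$ are dense in $L^r(\R)$, and by Pichorides' theorem \cite{Pi} the norm of
$\mathcal H$ on $L^r(\R)$ equals $\cot(\pi/(2p^*))$. This proves \eqref{low2}.
\end{proof}

The vector of conjugate Poisson integrals of \cite[Section 5]{NS} is $U_tf=\Rz S_tf$. Let
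$\mathcal N_p$ denote the right-hand side of \eqref{intro}.

\begin{cor}\label{conj}
Let $\alpha,\beta\in(-1,\infty)^d$, $1<p<\infty$ and $1/p+1/p'=1$. For $f\in L^p$,
\begin{itemize}
\item[(a)] $\mathcal N_{p'}^{-1}\|\Pi_0f\|_p\lesssim\|\Rz f\|_p\lesssim\mathcal N_p\|\Pi_0f\|_p$;
\item[(b)] $\sup_{t>0}\|U_tf\|_p\lesssim\mathcal N_p\|f\|_p$, and $U_tf\to\Rz f$ in
$L^p(\ell^2)$ as $t\to0^+$.
\end{itemize}
\end{cor}

\begin{proof}
The upper bounds follow from Theorem \ref{main}, since $\Rz=\Rz\Pi_0$ and $S_t$ is
contractive. The lower bound follows by duality from
$\langle\Pi_0f,g\rangle=\int\Rz f\cdot\Rz g\,d\varrho$, the polarized form of \eqref{L2}. The
convergence in (b) is due to the strong continuity of $S_t$ in $L^p$.
\end{proof}

Since our constants stay bounded as $\beta\to\infty$, the estimate passes to Laguerre
expansions. On $(0,\infty)^d$ with the measure $\prod_iz_i^{\alpha_i}e^{-z_i}\,dz$, the
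Riesz--Laguerre transform is defined on Laguerre polynomials by $\Rz^\alpha L_0^\alpha=0$ and
\[
\Rz^\alpha L_k^\alpha=(k_1+\cdots+k_d)^{-1/2}\big(\sqrt{z_i}\,\partial_{z_i}L_k^\alpha\big)_i,
\qquad k\ne0 .
\]
Dimension-free bounds were known for this vector when $\alpha\in[-1/2,\infty)^d$
\cite{MS,W2}, and for its single components for all $\alpha$ \cite{W1}.

\begin{cor}\label{laguerre}
For all $d\ge1$, $\alpha\in(-1,\infty)^d$ and $1<p<\infty$, the vector Riesz--Laguerre
transform satisfies $\|\Rz^\alpha\|_{p\to p}\lesssim p^*$.
\end{cor}

\begin{proof}
Take $\beta=(n,\ldots,n)$ with $n\ge1$. Then $\kappa_i>1$ for all $i$, and Theorem \ref{main}
gives $\|\Rz\|_{p\to p}\lesssim p^*$. Substitute $x_i=1-2z_i/n$. Then
$\delta_i=-\sqrt{nz_i(1-z_i/n)}\,\partial_{z_i}$, and $\varrho$ becomes a multiple of
$\prod_iz_i^{\alpha_i}(1-z_i/n)_+^n\,dz$. As $n\to\infty$, the polynomial
$P_k^{(\alpha,\beta)}(x)$ converges coefficientwise to $L_k^\alpha(z)$, see
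\cite[(5.3.4)]{Sz}. Its eigenvalue divided by $n$ tends to $k_1+\cdots+k_d$. Apply the Jacobi
inequality to a finite sum $\sum_kc_kP_k^{(\alpha,\beta)}$ with fixed coefficients, and let
$n\to\infty$. Dominated convergence applies on both sides, because
$(1-z_i/n)_+^n\le e^{-z_i}$. This gives the estimate for polynomials, which are dense in $L^p$.
\end{proof}

\begin{rem}
Fix $p>2$. By Theorem \ref{main}, a family of Riesz--Jacobi transforms, of any dimensions, is
uniformly bounded in $L^p$ if and only if the numbers $\alpha_i+\beta_i+2$ are bounded away
from zero. Hence \cite[Theorem 5.1]{NS}, with a constant depending on $p$ alone, does not
extend to all of $(-1,\infty)^d$, not even for $d=1$. It does extend, for the whole vector and
with a constant $Cp^*$, as soon as for each $i$ just one of $\alpha_i$ and $\beta_i$ is at
least $-1/2$.
\end{rem}

\begin{rem}
We have not computed the absolute constants in Theorem \ref{main}. In the range
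$\alpha,\beta\in[-1/2,\infty)^d$, our upper bound has the same order as the explicit bound of
\cite{W2}, and we do not claim a better numerical constant there.
\end{rem}


\end{document}
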